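# SHARP DEGREE AND INDEX BOUNDS FOR DIVISORIAL CONTRACTIONS WITH A DU VAL SECTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma\subset X$ be a reduced subscheme of codimension two lying on a Du Val section $S$. Let $W\to X$ be the contraction defined by the symbolic powers of its ideal. We determine, for every type of $S$ and in every dimension, the optimal bounds for the degrees of the generators of the symbolic Rees algebra and for the indices of the points of $W$. For 3-folds both bounds are $n+1,\ n,\ 5,\ 5,\ 1$ when $S$ is $A_n,\ D_n,\ E_6,\ E_7,\ E_8$. The singularities of $\Gamma$ are arbitrary, and $W$ need not be terminal.

## 0. Introduction

Explicit applications of the minimal model program require equations for its steps. A divisorial contraction $E\subset W\to\Gamma\subset X$ which is generically the blow up of $\Gamma$ is the Proj of
$$R(\Gamma,X)=\bigoplus_{d\ge0}I_\Gamma^{(d)}.$$
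To write it down one must find generators of this algebra, and know when to stop looking. In general there is no stopping point, even for monomial curves in $\mathbb C^3$ [GNW94].

Tziolas showed that a Du Val section $S\supset\Gamma$ changes the situation. If $X$ is a $\mathbb Q$-factorial Gorenstein terminal 3-fold and $\Gamma$ is irreducible with planar singularities, then $R(\Gamma,X)$ is finitely generated and $W$ is canonical [Tz03, Theorem 1.8]. For smooth $\Gamma$ his classification gives two effective statements.

- If $S$ is $A_n$ and $\Gamma$ meets an end of the chain, the generators have degree at most $2n$ and $W$ has index at most $2n$ [Tz03, Theorem 5.1].
- If the general section is $D_{2n}$ and $W$ is terminal, both numbers are 2 [Tz03, Theorem 6.1].

Terminal contractions to smooth curves with the other types of section were studied in [Tz05a, Tz05b, Tz10]. Ducat [Du16] computed $R(\Gamma,X)$ by unprojection for several classes of singular curves in a smooth 3-fold. H.-K. Chen, J.-J. Chen and J. A. Chen [CCC24] realize terminal contractions to curves as weighted blow ups, and give a list when the curve is smooth. None of these classifications is used below.

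Finite generation itself now follows from [BCHM10], but without a bound on the degrees. Theorem 1.2 gives the best possible bound, for every Du Val section, every reduced $\Gamma$ and every dimension.

Theorem 5.1 gives the best possible bound for smooth curves. The degree and index bounds of [Tz03] for $D_{2n}$ turn out to hold without terminality. For $D_{2n+1}$ there is no constant bound: a terminal $W$ can have a point of index $2n+1$.

The proof restricts $R(\Gamma,X)$ to a partial resolution of a Du Val singularity, following the usual general elephant method [KM92, Du16]. The problem on the surface is solved in sections 2 and 3. In dimension three further restrictions come from Mori's use of the vanishing of $R^1f_*\omega_W$ [Mo88]. We work over $\mathbb C$.

## 1. Canonical contractions and their sections

All varieties are shrunk around $P$ whenever convenient.

**Definition 1.1.** Let $P\in X$ be a point of a variety of dimension $N\ge3$. A Cartier divisor $S=(h=0)$ through $P$ is a *Du Val section of type* $\Delta$ if there are functions $t_1,\dots,t_{N-3}$ such that
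$$T=(h=t_1=\dots=t_{N-3}=0)$$
is a surface with a Du Val singularity of type $\Delta$ at $P$. A smooth point counts as $A_0$.

Let $\Gamma$ be a reduced divisor of $S$ through $P$, with ideal $I\subset\mathcal O_X$. Put $R=R(\Gamma,X)$ and $f:W=\operatorname{Proj}R\to X$. We write:

- $\operatorname{gen}$ for the least $d\geq 1$ such that $R$ is generated over $\mathcal O_X$ in degrees $\le d$;
- $\operatorname{ind}$ for the largest index of $K_W$ at a point over $P$.

Neither number depends on the choice of $S$.

**Theorem 1.2.** *The algebra $R$ is finitely generated, $W$ is canonical, and $-K_W$ is $f$-ample. The exceptional divisors of $f$ are those obtained by blowing up the generic points of $\Gamma$. The following upper bounds hold.*

| type of $S$ | $A_n$ | $D_n$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $\operatorname{gen}$ and $\operatorname{ind}$, for $N=3$ | $n+1$ | $n$ | 5 | 5 | 1 |
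| $\operatorname{gen}$, for $N\ge4$ | $n+1$ | $n$ | 6 | 9 | 15 |
| $\operatorname{ind}$, for $N\ge4$ | $n+1$ | $n$ | 6 | 7 | 8 |

*Each bound is attained, for every $n$ and $N$, with $X$ terminal.*

Adjoining homogeneous generators of $R$ to the coordinates of $X$ presents $f$ as a weighted blow up. The table therefore also bounds the weights that are needed.

The proof occupies the rest of the paper. The first step reduces it to dimension two.

**Proposition 1.3.** *The first two sentences of Theorem 1.2 hold. Let $S_W$ be the strict transform of $S$. Then $(W,S_W)$ is canonical. There are a surface $T'\subset S_W$, which is a crepant partial resolution of $T$, and an ample Weil divisor $L$ on $T'$, with the following properties.*

1. *Let $\xi$ denote $h$ as an element of $R_1$. Then $R/(\xi,t_1,\dots,t_{N-3})\cong\bigoplus_{d\ge0}H^0(T',dL)$.*
2. *$K_W$ is Cartier outside $S_W$. At a point of $T'$ its index equals the index of $L$.*
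3. *If $N=3$, every coherent quotient of $\omega_W$ has $H^1=0$. In particular $H^1(T',-L)=0$.*

*Proof.* The variety $X$ has a hypersurface singularity at $P$, and $h,t_1,\dots,t_{N-3}$ is a regular sequence. Apply inversion of adjunction [KM98, 5.50] repeatedly, starting from $T$. Every member of the chain
$$X\supset S\supset S\cap(t_1=0)\supset\dots\supset T$$
is normal and canonical, and two consecutive members form a plt pair. Since $K_X+S$ is Cartier, $(X,S)$ is canonical.

*The model.* Both $S$ and $X$ are smooth at the generic points of $\Gamma$. Let $E_j$ be the divisors obtained by blowing these points up. They have discrepancy 0 for $(X,S)$.

Choose a Cartier divisor $D$ containing $\Gamma$ but not $S$. For small $\epsilon$ the pair $(X,(1-\epsilon)S+\epsilon D)$ is klt, and the $E_j$ have discrepancy $\le0$. By [BCHM10, Corollary 1.4.3] there is a $\mathbb Q$-factorial $Y\to X$ extracting exactly the $E_j$.

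Add a small multiple of $S_Y\sim-\sum E_j$ to the crepant boundary on $Y$. The pair stays klt. By [BCHM10, Theorem 1.2], $R$ is finitely generated and $W$ is the log canonical model of this pair. The map $Y\dashrightarrow W$ extracts no divisor, and it is an isomorphism over the generic points of $\Gamma$. So on $W$ the divisor $-E=-\sum E_j$ is ample, and
$$K_W=f^*K_X+E,\qquad f^*S=S_W+E.$$
Hence $(W,S_W)$ and $W$ are canonical, and $S_W$ is normal [KM98, 5.51]. A canonical variety is Gorenstein in codimension two. Thus $E$ and $S_W$ are Cartier in codimension two, and $S_W\to S$ is crepant by adjunction.

*The surface.* The divisor $t_1=0$ on $S_W$ has no exceptional component. Such a component would have discrepancy $\le-1$ for the plt pair $(S,(t_1=0))$. So this divisor is the strict transform, it forms a plt pair with $S_W$, and it is normal and crepant over $S\cap(t_1=0)$. Repeating the argument gives $T'=S_W\cap(t_1=\dots=t_{N-3}=0)$.

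*The sections.* The sheaves $\mathcal O_W(-dE)$ are Cohen–Macaulay [KM98, 5.25]. Therefore so is
$$\mathcal O_W(-dE)/h\,\mathcal O_W(-(d-1)E),$$
which must then be the divisorial sheaf $\mathcal O_{S_W}(-dE|_{S_W})$. The $t_i$ form a regular sequence on it, and its restriction to $T'$ is reflexive of rank one. The variety $S_W$ is smooth wherever $T'$ is. So these restrictions are the sheaves $\mathcal O_{T'}(dL)$ for a single ample Weil divisor $L$.

By [KMM87, 1-2-5], $R^if_*\mathcal O_W(-dE)=0$ for $i>0$ and $d\ge-1$. The long exact sequences of the successive restrictions give (1).

*The indices.* We have $K_W\sim E\sim-S_W$. If $rE$ is Cartier at $Q\in T'$, then so is $rL$. Conversely, suppose that $rL$ is Cartier at $Q$, and lift a local generator to a section $s$ of $\mathcal O_W(-rE)$. When $crE$ is Cartier, $s^c$ restricts to a generator on $T'$, so it generates $\mathcal O_W(-crE)$. Thus $\operatorname{div}s=rE$ near $Q$. This proves (2).

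If $N=3$, no divisor maps to a point, so the fibres of $f$ have dimension $\le1$. Hence $H^1$ is right exact. Also $H^1(W,\omega_W)=0$, and $\mathcal O_{T'}(-L)$ is a quotient of $\omega_W\cong\mathcal O_W(E)$. This proves (3). ∎

By Nakayama's lemma, $\operatorname{gen}$ is the generation degree of $\bigoplus H^0(T',dL)$. At each point of $T'$ some generator does not vanish, so $\operatorname{ind}\le\operatorname{gen}$.

## 2. Some lemmas on surfaces

In this section $T$ is a complete Du Val singularity with minimal resolution $U$. We consider any factorization $U\to T'\to T$ with $T'$ normal, and any ample Weil divisor $L$ on $T'$.

On $U$ and $T'$, a numerically trivial Cartier divisor is principal, and a nef Cartier divisor is base point free [Li69, 12.1]. Kawamata–Viehweg vanishing gives $H^1(T',jL)=0$ for $j\ge0$. A section of $dL$ is said to vanish at the points of the corresponding effective Weil divisor.

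Define two integers.

- $a$ is the least integer such that, at each point of the closed fibre, some section of degree between 1 and $a$ does not vanish.
- $b\geq1$ is the least integer such that, on each exceptional curve, some section of degree between 1 and $b$ does not vanish identically.

The first lemma is a variant of the base point free pencil trick.

**Lemma 2.1.** *Let $e\ge0$, and suppose that $H^1(T',jL)=0$ for all $j\ge-e$. Then $\bigoplus H^0(T',dL)$ is generated in degrees $\le\max(a,\ a+b-1-e)$.*

*Proof.* Choose sections $s_i$ of degrees $a_i\le a$ without common zero. Include among them, for each exceptional curve $C$, a section $s_C$ of degree $a_C\le b$ that is nonzero along $C$. For $d>a$ consider
$$0\to\mathcal K\to\bigoplus_i\mathcal O((d-a_i)L)\to\mathcal O(dL)\to0.$$
The Koszul relations between the $s_C$ and the $s_i$ give a map
$$\bigoplus_{C,i}\mathcal O((d-a_C-a_i)L)\to\mathcal K.$$
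It is onto wherever some $s_C$ does not vanish. So the support of its cokernel is finite over $T$, and the cokernel has no $H^1$.

If $d\ge a+b-e$, the source has no $H^1$ either. Since $H^1$ is right exact, $H^1(\mathcal K)=0$. So every section of $dL$ is a combination of the $s_i$. ∎

**Lemma 2.2.** *Suppose that $T'$ has a single exceptional curve $C$, and that $H^1(T',-jL)\ne0$ for some $j\ge1$. Then, for some $i\ge1$, the divisor $jL+iC$ is linearly equivalent to an effective divisor not containing $C$. In particular $jL\cdot C\ge-C^2$.*

*Proof.* By duality $H^1_C(T',jL)\ne0$, while $H^1(T',jL)=0$. So some section of $jL$ on $T'\setminus C$ has a pole along $C$. Take for $i$ the order of that pole. ∎

To estimate $a$ and $b$ we use monomials in the generators of the Cox ring of $U$ (compare [FGL11]). Put
$$(p_1,p_2,p_3)=(1,1,n),\quad(2,2,n-2),\quad(2,3,n-3)$$
for $A_n$, $D_n$, $E_n$ respectively. In every case $\sum1/p_j>1$.

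The exceptional curves of $U$ consist of a centre $C_0$ and three arms $C_{j,1},\dots,C_{j,p_j-1}$, some of which may be empty. Set $C_{j,0}=C_0$, and extend arm $j$ by a transversal curve germ $C_{j,p_j}$. We say that a curve *survives* if it is not contracted on $T'$. The three germs always survive.

The $C_{j,k}$ generate $\operatorname{Pic}U$. So we may assume that the pull back of $L$ is supported on them. Write $-l_j(k)$ for its coefficient along $C_{j,k}$, and put
$$l_0=l_j(0),\qquad\tau_j=l_j(1)-l_0.$$
The coefficient of a surviving curve is an integer. Ampleness of $L$ means the following.

- Each $l_j$, extended piecewise linearly to $[0,p_j]$, is concave. Its interior breaks are exactly at the surviving curves.
- $l_0+\tau_1+\tau_2+\tau_3\le0$, with equality exactly when $C_0$ is contracted.

An *edge* is a maximal interval on which some $l_j$ is linear. If $C_0$ is contracted, the three edges starting at 0 are called *central*, and they correspond to the image $Q_0$ of $C_0$. Any other edge $[k,k']$ corresponds to the point $C_{j,k}\cap C_{j,k'}$ of $T'$. We call all these points *special*.

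For a special point $Q$, let $m(Q)$ be the least positive degree of a section whose divisor is supported on the $C_{j,k}$ and misses $Q$. If $Q$ lies on an exceptional curve $C$, such a section vanishes on $C$ only at special points. Therefore
$$a\le\max_Qm(Q),\qquad b\le\max_C\min_{Q\in C}m(Q).$$

**Lemma 2.3.** *Write $\{\cdot\}$ for the fractional part.*

1. *$m(Q_0)$ is the index $r$ of $L$ at $Q_0$.*
2. *Let $Q$ correspond to a noncentral edge of length $\rho$ on arm $j$, and let $i,i'$ be the other arms. There are $\varepsilon_i,\varepsilon_{i'}\in[0,1)$, with denominators at most $p_i,p_{i'}$, such that for every integer $c\ge1$*
$$\{c\varepsilon_i\}+\{c\varepsilon_{i'}\}\le1\ \Longrightarrow\ m(Q)\le c\rho.$$
*If the edge starts at 0, then $\varepsilon_i=\{-\rho\tau_i\}$, and likewise for $i'$.*
3. *In (2), suppose that $\{p_i,p_{i'}\}=\{2,3\}$, that the edge starts at 1, and that $m(Q)>\rho$. Then $L\cdot C_{j,1}\le1/(5\rho)$.*

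*Proof.* Let $v,s_1,s_2,s_3$ be integers with sum 0. The divisor with coefficient $v+ks_i$ along $C_{i,k}$ is numerically trivial, hence principal. It gives a section of $dL$ if $v+ks_i\ge d\,l_i(k)$ for all $i,k$. For (1), take $d=r$, $v=rl_0$ and $s_i=r\tau_i$.

For (2), let $l_j(k)=v+sk$ on the given edge. Then $\rho v$ and $\rho s$ are integers, and $w=v-l_0\ge0$ by concavity. On each of the other two arms put
$$\sigma_i=\max_{1\le k\le p_i}\frac{l_i(k)-v}{k},\qquad\varepsilon_i=\{-\rho\sigma_i\}.$$
The quotient is monotone on every edge and nondecreasing on the first edge. So the maximum is attained at a surviving curve, and $\varepsilon_i$ has denominator at most $p_i$.

Concavity gives $\sigma_i\le\tau_i-w/p_i$ and $s\le\tau_j-w/p_j$. Hence
$$\delta:=-(v+s+\sigma_i+\sigma_{i'})\ \ge\ -(l_0+\tau_1+\tau_2+\tau_3)+w\Big(\frac1{p_1}+\frac1{p_2}+\frac1{p_3}-1\Big).$$
Both terms on the right are nonnegative. The first is positive if $C_0$ survives, and $w>0$ otherwise. So $\delta>0$.

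Let $d=c\rho$. We obtain the required section if there are integers $s_i\ge d\sigma_i$ and $s_{i'}\ge d\sigma_{i'}$ with $dv+ds+s_i+s_{i'}=0$. They exist exactly when the integer
$$d\delta-\{c\varepsilon_i\}-\{c\varepsilon_{i'}\}$$
is nonnegative. Under the hypothesis of (2) this integer is $>-1$.

In (3), failure for $c=1$ forces the two $\varepsilon$'s to be $1/2$ and $2/3$, and $\rho\delta=1/6$. Here $v+s=l_0+\tau_j$ and $w=\tau_j-s=L\cdot C_{j,1}$. So $\delta\ge(\frac12+\frac13)w$, which gives (3). ∎

## 3. Proof of Theorem 1.2 for $N\ge4$

The upper bounds proved in this section hold for all $N\ge3$.

**Proposition 3.1.** *For $T$ of type $A_n,D_n,E_6,E_7,E_8$, the algebra $\bigoplus H^0(T',dL)$ is generated in degrees at most $n+1,n,6,9,15$. The local indices of $L$ are at most $n+1,n,6,7,8$.*

*For $E_6$ we have $a\le5$ and $a+b\le7$, except possibly in two configurations. In both, $T'$ has a single exceptional curve $C$.*

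- **(I)** *$T'$ has an $A_5$ point at which $L$ has index 6, and $C^2=-1/2$.*
- **(II)** *$T'$ has an $A_4$ point and an $A_1$ point, $L\cdot C=1/10$, and $C^2=-3/10$.*

*Proof.* If $T'=T$, then $b=1$ and $a$ is the index of $L$. This is at most $n+1,4,3,2,1$, and Lemma 2.1 applies. So assume $T'\ne T$.

Let $\rho(Q)-1$ be the number of curves contracted to a special point $Q$. The local class group at $Q$ has order at most $\rho(Q)$. Let $\rho_1\ge\rho_2$ be the two largest values of $\rho$, taken at distinct points. Then $\rho_1+\rho_2\le n+1$, so all indices are at most $n$. Note also that each exceptional curve contains at least two special points. We use Lemma 2.1 with $e=0$ unless stated otherwise.

**Case $A_n$.** In Lemma 2.3(2) one of the $\varepsilon$'s is always 0. So $m(Q)\le\rho(Q)$, and $a+b\le\rho_1+\rho_2\le n+1$.

**Case $D_n$.** On arm 3 both $\varepsilon$'s are at most $1/2$, so $m(Q)\le\rho(Q)$. On arm 1, a noncentral edge of length 1 has $m\le2$. A noncentral edge of length 2 starts at 0 and has $\varepsilon_2=0$, so again $m\le2$. Arm 2 is the same. Thus $m(Q)\le\max(\rho(Q),2)$, and $a+b\le n+1$ unless $\rho_1=n$.

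If $\rho_1=n$, then $a\le n$ and $b\le2$, and the only exceptional curve $C$ is an end of the diagram. It has coefficient 1 in the fundamental cycle, so $-C$ is equivalent to an effective divisor not containing $C$. By Lemma 2.2, either $b=1$ or we may take $e=1$. Both give the bound $n$.

For the types $E_n$ we record three consequences of Lemma 2.3.

**(α)** A noncentral edge has $m\le2\rho$ on arms 2 and 3, and $m\le3\rho$ on arm 1.

**(β)** Suppose that $C_0$ survives, and let $q_j$ be the length of the first edge of arm $j$. Then that edge has $m\le\operatorname{lcm}(q_j,q_i)$ for each $i\ne j$, because $q_i\tau_i\in\mathbb Z$.

**(γ)** Suppose that $C_0$ is contracted, and that the edge $[1,p_j]$, of length $\rho$, satisfies the hypotheses of Lemma 2.3(3). Put $C=C_{j,1}$. Then $L\cdot C$ is a positive multiple of $1/(r\rho)$, so $r\ge5$. At most four curves can be contracted to $Q_0$. Hence $r=5$, the point $Q_0$ is $A_4$, and $C$ is the only exceptional curve. Moreover
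$$L\cdot C=\frac1{5\rho},\qquad-C^2=\frac1\rho-\frac15.$$
By Lemma 2.2 we may take $e=4-\rho$.

**Case $E_6$.** If two $\varepsilon$'s have sum $>1$, they are $(\frac12,\frac23)$ or $(\frac23,\frac23)$. So $m\le2\rho$ on all three arms.

Suppose that $C_0$ survives. An edge of length 3 has both $\varepsilon$'s in $\{0,\frac12\}$, so it has $m\le3$. Thus $a\le4$. Some first edge has $m\le3$: use one of length 1 or 3 if there is one, and (β) otherwise. Every other exceptional curve is next to an edge of length 1. Hence $b\le3$.

Suppose that $C_0$ is contracted. If some noncentral edge has $m>2$, then (γ) gives configuration (II). There $a\le5$, $b\le4$ and $e=2$, so the bound is 6. Otherwise $a\le\max(r,2)$ and $b\le2$, which suffices unless $r=6$. The case $r=6$ is configuration (I), with $C=C_{1,1}$. There $b=1$ by the following claim, so the bound is again 6.

**Claim.** *In configuration (I), let $M$ be a Weil divisor of index 6 with $M\cdot C>0$. Then $M$ is equivalent to an effective divisor not containing $C$.*

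The germs $C_{2,3}$ and $C_{3,3}$ represent the two generators of the local class group $\mathbb Z/6$. Each has intersection $1/2$ with $C$. Subtracting the appropriate one from $M$ leaves a Cartier divisor of degree $>-1/2$. This divisor is nef, hence free, which proves the claim.

**Case $E_7$.** Suppose that $C_0$ survives. By (α) and (β), $a\le6$. Some two of $q_1,q_2,q_3$ have least common multiple at most 4. Every exceptional curve other than $C_0$ is next to an edge of length 1 on arm 1, or of length $\le2$ on arm 2 or 3. So $b\le4$.

Suppose that $C_0$ is contracted. If $[1,4]$ is an edge of arm 3 with $m>3$, then (γ) gives $a\le6$, $b\le5$ and $e=1$. Otherwise all noncentral edges have $m\le4$, so $a\le\max(r,4)$ and $b\le4$. This suffices unless $r=7$. In that case the only exceptional curve is $C_{1,1}$, and $b\le3$. In all cases the bound is at most 9.

**Case $E_8$.** By (α) and $r\le8$ we have $a\le10$. Every exceptional curve other than $C_{3,1}$ is next to a noncentral edge which lies on arm 1 or has length $\le3$. So it contains a point with $m\le6$. If $C_{3,1}$ survives, its inner edge is either noncentral of length 1, or central with $r\le5$. So $b\le6$, and the bound is 15. ∎

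To make the examples terminal we use the following consequence.

**Lemma 3.2.** *Let $X=(\Phi=0)$ be a hypersurface in affine space, with $h$ one of the coordinates. For large $M$ and general $c$, the hypersurface $X'=(\Phi+ch^M=0)$ is terminal near $P$. The pair $\Gamma\subset X'$ has the same $\operatorname{gen}$ and $\operatorname{ind}$ as $\Gamma\subset X$.*

*Proof.* The two varieties agree modulo $h^M$, and $h^M\in I^M$. So the ideals $I^{(d)}\mathcal O_S$ agree for $d\le M$. By Proposition 3.1 they agree for all $d$, and they determine $(T',L)$.

By Bertini's theorem, $\operatorname{Sing}X'\subset S$. Since $(X',S)$ is canonical and $S$ is Cartier, $X'$ is terminal. ∎

If $X=S\times\mathbb A^1$, with $h$ the coordinate on $\mathbb A^1$, then
$$I^{(d)}\mathcal O_S=\mathcal O_S(-d\Gamma).\tag{3.1}$$
For $N=3$ this gives $T'=S$, and $\operatorname{ind}$ is the order of $\Gamma$ in the class group. A smooth curve meeting an end of $A_n$ therefore attains $n+1$. The 3-fold examples for $D_n$ are in sections 5 and 6. Products with affine spaces give the types $A_n$ and $D_n$ in all dimensions. For the types $E_n$ we use the next result.

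**Proposition 3.3.** *Every pair $(T',L)$ with $T'\ne T$ arises from a terminal $X$ of any given dimension $N\ge4$.*

*Proof.* It is enough to treat $N=4$. We use the simultaneous resolution of the versal deformation of $T$, with base $H^2(U,\mathbb C)$ ([Sl80], [KaM92, Theorem 1]). It is a projective resolution, and all line bundles on $U$ extend to it. The fibre over $\lambda$ has its complete curves in the classes of roots orthogonal to $\lambda$. An exceptional curve $C\subset U$ deforms exactly over the hyperplane $\lambda\cdot C=0$.

Restrict this family to the line spanned by the pull back of $L$. We obtain a crepant resolution of 3-folds $\tilde S\to S$. Its exceptional divisors $D_i$ are swept out by the curves contracted by $U\to T'$.

Extend the strict transform of $L$ to a divisor on $\tilde S$. Add the rational combination of the $D_i$ that makes it trivial on their fibres. The result is nef over $S$. By the base point free theorem it defines $\tilde S\to S'\to S$. The second map is small, and the central fibre of $S'$ is $T'$. The image $L'$ of our divisor is an ample Weil divisor restricting to $L$.

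Choose a reduced divisor $\Gamma\sim-L'$ on the affine variety $S$, and put $X=S\times\mathbb A^1$. By (3.1), $R/(\xi)\cong\bigoplus H^0(S',dL')$, so the associated pair is $(T',L)$. Now apply Lemma 3.2. ∎

Let only $C_0$ survive, and take $L=-C_0$. Then $H^0(T',dL)$ consists of the functions of weight $\ge d$, for the weights $(6,4,3)$, $(9,6,4)$, $(15,10,6)$ of $E_6$, $E_7$, $E_8$. The algebra maps onto the graded coordinate ring of $T$. So it needs a generator of degree $6$, $9$, $15$ respectively.

Next, contract $A_{n-1}\subset E_n$, and take an ample $L$ that generates the local class group. This gives index $n$. Hence the entries for $E_n$ with $N\ge4$ are optimal.

## 4. The $E_6$, $E_7$ and $E_8$ cases for 3-folds

From now on $N=3$. Thus $T=S$ and $T'=S_W$, and we put
$$J_d=I^{(d)}\mathcal O_S=H^0(T',dL).$$
Let $\pi:U\to S$ be the minimal resolution. For a divisor $B$ on $S$, write $B^\sharp$ for the exceptional part of $\pi^*B$.

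The pull back of $L$ is $-\pi^*\Gamma-Z$, where $Z$ is exceptional and $-Z$ is nef. Either $Z=0$ and $T'=S$, or all coefficients of $Z$ are positive. The definitions give two rules.

**(A)** $\Gamma^\sharp+Z$ has an integer coefficient along every surviving exceptional curve.

**(B)** A function with divisor $d\Gamma+B$, where $B\ge0$, lies in $J_d$ if and only if $dZ\le B^\sharp$. It is enough to test this inequality along the surviving curves.

If $\Gamma$ is Cartier on $S$, then $I$ is generated by a regular sequence, and $I^{(d)}=I^d$. This settles $E_8$.

**Proposition 4.1.** *If $S$ is $E_6$, then $\operatorname{gen}\le5$.*

*Proof.* By Proposition 1.3(3) we may take $e=1$ in Lemma 2.1. So it is enough to exclude configurations (I) and (II).

In both, the index one covers of $L$ are smooth. Let $\mathcal W$ be the orbifold formed by the index one covers of $K_W$ near $C$. The preimage $\mathcal S$ of $S_W$ is a smooth Cartier divisor in $\mathcal W$. Its normal bundle is $L$, and $\omega_{\mathcal W}|_{\mathcal S}=-L$. The reduced preimage $\mathcal C$ of $C$ is a Cartier divisor in $\mathcal S$.

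A Weil divisor $M$ on $S_W$ gives a line bundle on $\mathcal S$. Write $H^i(M)$ for the cohomology of its restriction to $\mathcal C$. Since $K_{\mathcal S}=0$, duality reads
$$H^1(M)\cong H^0(C-M)^*.$$
We have $H^0(M)=0$ if $M\cdot C<0$. The same holds if $M\cdot C=0$ and $M$ is not Cartier on $S_W$, since a section must then vanish at an orbifold point.

Push forward to $W$ is exact. So Proposition 1.3(3) gives
$$H^1(\omega_{\mathcal W}|_{\mathcal Z})=0\quad\text{for every thickening }\mathcal Z\text{ of }\mathcal C\text{ in }\mathcal W.\tag{4.1}$$

**Case (I).** Let $\mathcal Z$ be defined by the square of the ideal of $\mathcal C$. Then $\omega_{\mathcal W}|_{\mathcal Z}$ has a filtration with quotients $-L$, $-2L$ and $-L-C$.

The local class of $C$ is $3\in\mathbb Z/6$. Hence $2C$ is Cartier, $L\cdot C\ge1/2$, and $L+C$ is not Cartier. So none of the three quotients has sections. On the other hand, $2L+C$ has positive degree and index 6. By the Claim in section 3, $H^1(-2L)\cong H^0(2L+C)^*\ne0$. This contradicts (4.1).

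**Case (II).** The curve $C$ meets the second curve of the $A_4$ chain. So in the cover of order 5 the curve $\mathcal C$ is an ordinary cusp. In the cover of order 2 it is smooth. A nonzero section of a line bundle on $\mathcal C$ therefore has degree $\alpha/2+\beta/5$, with integers $\alpha,\beta\ge0$ and $\beta\ne1$. It follows that $H^0(L)=H^0(2L)=0$.

The class of $M\cdot C$ modulo $\mathbb Z$ determines both local classes of a divisor $M$. Since $3L+C$ has degree 0, it is Cartier, hence trivial.

The obstruction to extending a Cartier divisor supported on $\mathcal C$, and restricting to $\mathcal C$, from $j\mathcal S$ to $(j+1)\mathcal S$ lies in $H^1(C-jL)\cong H^0(jL)^*$. This group is zero for $j=1,2$. So $\mathcal C$ extends to a Cartier divisor $\mathcal Z\subset3\mathcal S$.

Now $\omega_{\mathcal W}|_{\mathcal Z}$ has a filtration with quotients $-L$, $-2L$, $-3L$. None has sections, while $H^1(-3L)\cong H^0(3L+C)^*\ne0$. This again contradicts (4.1). ∎

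The next proposition gives $\operatorname{gen}\le5$ for $E_7$, by the cases already proved. The use of Cramer's rule in its first half follows [PR16, Du16].

**Proposition 4.2.** *Suppose that $S$ is $E_7$. Then either $\operatorname{gen}\le2$, or $\Gamma$ lies on a Du Val section of type $A_k$ with $k\le4$, $D_4$, $D_5$ or $E_6$.*

*Proof.* We work in the completion. This is harmless, since Du Val singularities are finitely determined. Write
$$X=(F+h\varphi=0),\qquad F=x^2+yq,\qquad q=y^2+z^3.$$
We may assume that $\Gamma$ is not Cartier on $S$. Its ideal in $S$ is then isomorphic to $(x,y)$, whose inverse is generated by $1$ and $x/y$. So $I=(h,\eta,\eta')$, where
$$\eta=yg_2-xg_1,\qquad\eta'=xg_2+qg_1,\qquad g_1,g_2\in\mathbb C[[x,y,z]].$$
Put $\varphi_0=\varphi|_{h=0}$ and $G_i=\varphi_0g_i$.

**Case 1:** $G_i=\alpha_ix+\beta_iy+\gamma_iq$ for $i=1,2$.

The ideal $J_2$ depends only on $X$ modulo $h^2$. So to compute it we may assume $\varphi=\varphi_0$. The identities $y\eta'-x\eta=g_1F$ and $x\eta'+q\eta=g_2F$ then say that, on $X$, the vector $(x,y,q)$ is orthogonal to both
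$$(\alpha_1h-\eta,\ \beta_1h+\eta',\ \gamma_1h)\quad\text{and}\quad(\alpha_2h+\eta',\ \beta_2h,\ \gamma_2h+\eta).$$
Their cross product has entries in $I^2$, and it equals $\theta\cdot(x,y,q)$ for a rational function $\theta$. The locus $x=y=q=0$ has codimension $\ge2$ and contains no component of $\Gamma$. So $\theta$ is regular and lies in $I^{(2)}$.

On $S$ we have $\theta=\eta^2/y$, which has divisor $2\Gamma$. By (B), $T'=S$. Hence $\operatorname{gen}\le2$.

**Case 2:** $k=\min_i\operatorname{ord}_zG_i(0,0,z)\le2$.

Let $c_i$ be the coefficient of $z^k$ in $G_i$, and put $\ell=c_2y-c_1x\ne0$. For small $\mu\ne0$ consider the section $h=\mu\eta$. Its equation is
$$\Psi=F+\mu(yG_2-xG_1)+\mu^2\eta^2(\cdots)\ \in(x,y).$$
The part of $\Psi$ that is linear in $x,y$ begins with $\mu z^k\ell$. Let $K=x^2+O(\mu)$ be the part that is quadratic in $x,y$, evaluated at $z=0$.

If $k=0$, the section is smooth. So let $k\ge1$. If $K$ is nonzero on the line $\ell=0$, then the section is $A_1$ for $k=1$, and it is $A_3$ for $k=2$ provided that $K$ is nondegenerate.

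Suppose that $c_2\ne0$. Then $K$ is nonzero on $\ell=0$. It remains to treat $k=2$ with $K$ proportional to $(x-\epsilon y)^2$, where $\epsilon=O(\mu)$. On the plane $x=\epsilon y$ the cubic part of $\Psi$ is
$$y\big((1+O(\mu))y^2+O(\mu)yz+(\mu c_2+O(\mu^2))z^2\big).$$
It has three distinct factors, so the section is $D_4$.

Suppose that $c_2=0$. Then $c_1\ne0$ and $g_2(0)=0$, so no multiple of $\eta^2$ contains $xy$, $y^2$ or $y^2z$. The coefficients of these monomials in $\Psi$ are therefore $\mu\alpha$, $\mu\beta$, $\mu\gamma$, for constants $\alpha,\beta,\gamma$. If $\beta\ne0$, then $K$ is nondegenerate and nonzero on $\ell=0$, and we are done. If $\beta=0$, there are four possibilities.

- $k=1$. The quadratic part of $\Psi$ has rank 2, with kernel $x=\alpha y-c_1z=0$. On this line the cubic part is $(1+O(\mu))y^3$. The section is $A_2$.
- $k=2$, $\alpha\ne0$. For the weights $(3,2,1)$ the initial form is
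$$\mu x(\alpha y-c_1z^2)+\mu\gamma y^2z+(1+O(\mu))yz^3.$$
On $\alpha y=c_1z^2$ it is a nonzero multiple of $z^5$. The section is $A_4$.
- $k=2$, $\alpha=0$, $\gamma\ne0$. For the weights $(4,3,2)$ the initial form has exactly the monomials $x^2,xz^2,y^2z$. The section is $D_5$.
- $k=2$, $\alpha=\gamma=0$. For the weights $(6,4,3)$ it has exactly the monomials $x^2,xz^2,y^3$. The section is $E_6$. ∎

All the upper bounds of Theorem 1.2 are now proved.

## 5. Smooth curves

As in [Tz03], a smooth curve on a $D_n$ surface is of type $FD_l$ if it meets the end of the long arm. It is of type $FD_r$ if it meets the end of a short arm.

**Theorem 5.1.** *Let $N=3$, and let $\Gamma$ be smooth.*

1. *Suppose that $\Gamma\subset S$ is of type $FD_l$, or that $S$ is $D_n$ with $n$ even, or that $S$ is $E_7$. Then $R$ is generated in degrees 1 and 2, and $2K_W$ is Cartier. The bound 2 is attained.*
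2. *In the remaining cases the bounds of Theorem 1.2 are attained by smooth curves. For $D_n$ with $n$ odd there is a terminal $W$ with a point of index $n$. For $E_6$ there is a terminal $W$ with a point of index 5.*

*Proof of (1).* By [Tz03, Theorem 4.1 and Lemma 4.2] there are formal coordinates $x,u,s,h$ with
$$X=(x^2+uq(u,s)+h\varphi=0),\qquad I=(x,u,h).$$
The part of the equation that is linear in $x,u,h$ has the form $s^k\ell$. Here $\ell$ belongs to a basis $\ell,\ell'$ of $\mathbb C[[s]]u+\mathbb C[[s]]h$. In particular $\ell\in I^{(2)}$.

Give $\ell,\ell',x,s$ the weights $2,1,1,0$, and let $F_d\subset\mathcal O_X$ be the resulting filtration. Then $I^d\subset F_d\subset I^{(d)}$. The initial form of the equation is $s^k\ell$ plus a quadratic form in $x,\ell'$ which is monic in $x$. This is irreducible, so the associated graded ring is a domain. Hence $\mathcal O_X/F_d$ has no $s$-torsion, and $F_d=I^{(d)}$.

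So $\operatorname{ind}\le\operatorname{gen}\le2$. The bound is attained by (3.1) and Lemma 3.2. ∎

The type $A_n$ in (2) was treated in section 3. For the other two types we need two lemmas.

**Lemma 5.2.** *Let $\Gamma$ and $X\setminus P$ be smooth. Let $V$ be the spectrum of the $\mathcal O_X$-algebra generated by $I/h$ and finitely many fractions $\theta/h^d$ with $\theta\in I^{(d)}$. Suppose that the fibre of $V$ over $P$ has dimension $\le1$, and that $V$ is smooth along it. Then $W$ is terminal.*

*Proof.* The affine variety $W\setminus S_W=\operatorname{Spec}\bigcup_dh^{-d}I^{(d)}$ maps to $V$. Over $X\setminus P$ both are the same chart of the blow up of $\Gamma$. Since $V$ is smooth and its fibre over $P$ has codimension $\ge2$, the two coordinate rings coincide. So $\operatorname{Sing}W\subset S_W$. As $(W,S_W)$ is canonical and $S_W$ is $\mathbb Q$-Cartier, $W$ is terminal. ∎

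**Lemma 5.3.** *Let $\Gamma$ be any reduced curve on $S$. Put $c=1$ if $S$ is $E_6$, and $c=2$ if $S$ is $E_7$. Let $\Gamma_0\ni P$ be a smooth curve on $S$ with $\Gamma+\Gamma_0$ Cartier. Suppose that an equation of $5\Gamma+(c+1)\Gamma_0$ lies in $J_5$, and that an equation of $4\Gamma+c\Gamma_0$ does not lie in $J_4$. Then $W$ has a point of index 5.*

*Proof.* The cycle $G=(4-c)\Gamma_0^\sharp$ has coefficients
$$(2,4,6,5,4;\,3)\quad\text{for }E_6,\qquad(2,4,6,5,4,3;\,3)\quad\text{for }E_7.$$
The long chain is listed first, and $\Gamma_0$ meets its last curve.

Put $Y=\Gamma_0^\sharp-Z$. By (A), $Y$ is integral along the surviving curves. By (B), $Y\ge G/5$ everywhere, and $Y<G/4$ along some surviving curve $C$. Among the listed coefficients $w$, the interval $[w/5,w/4)$ contains an integer only for $w=5$. So $C$ is the curve with coefficient 5, and $Y=G/5$ along $C$.

The given section of $5L$ pulls back to a nef effective divisor with exceptional part $5Y-G$. This divisor does not contain $C$, and $C$ separates the $A_4$ configuration $(2,4,6;3)$ from all its other components. So its part on this configuration is nef there, hence zero. Thus $Y=(2,4,6;3)/5$ on these four curves. They are contracted to a point of index 5. ∎

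**Example 5.4 ($D_n$ with $n=2m+1\ge5$).** Let
$$X=(x^2+xz^m+y^2z+yh^2=0),\qquad\Gamma=(x=y=h=0).$$
Then $W$ is terminal and has a point of index $n$.

*Proof.* The singularity of $X$ is isolated, $S$ is $D_n$, and $\Gamma$ is of type $FD_r$. Also $x\in I^{(2)}$. Define
$$\theta_{-1}=1,\qquad\theta_1=y,\qquad z\theta_{k+2}=-h^2\theta_k-x^2\theta_{k-2}.$$
Then $\theta_3=y^2+xz^{m-1}$. By induction,
$$\theta_{2j+1}-y\theta_{2j-1}=xz^{m-j}P_j,$$
where $P_0=0$, $P_1=1$ and $P_{j+1}=-h^2P_j-zx^2P_{j-1}$. So $\theta_k$ is regular for $k\le n$. The defining recursion shows that $\theta_k\in I^{(k)}$.

*First, $T'\ne S$.* On $S$ the function $\theta_3=-x^2/z$ has divisor $4\Gamma$. Give $x,y,z,h$ the weights $4m,\ 4m-2,\ 4,\ 2m+1$. No monomial divisible by $h$ has the weight $8m-4$ of $\theta_3$. Moreover $\theta_3\notin I^{(4)}$, since $z\theta_3=-h^2y-x^2$. As $I^{(4)}$ is homogeneous, $\theta_3|_S\notin J_4$. So $Z\ne0$.

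*The index.* On $S$ we have $\theta_{k+4}=-(x^2/z)\theta_k$. So $\theta_n$ cuts out $n\Gamma+B$, where $B$ is either $\Gamma$ or the curve $x+z^m=y=0$. In both cases $B$ meets the end $C$ of a short arm.

The cycles $\Gamma^\sharp$ and $B^\sharp$ have coefficients $i/2$, for $1\le i\le n-2$, along the long arm and the centre. At the two short ends they have coefficients $n/4$ and $(n-2)/4$, in some order. We know that $0<Z\le B^\sharp/n$.

By (A), only $C$ can survive, and $Z$ has coefficient $1/4$ along it. On $T'$ we get $L\cdot C=-C^2/4=1/n$. So $L$ has index $n$ at the $A_{n-1}$ point. (This is the configuration of type IC in [KM92].)

*Terminality.* Put $\bar x=x/h^2$ and $\bar\theta_k=\theta_k/h^k$, so that $\bar\theta_{-1}=h$. The $m+4$ functions $h,z,\bar x,\bar\theta_1,\bar\theta_3,\dots,\bar\theta_n$ define a variety $V$ as in Lemma 5.2. They satisfy the $m+1$ equations
$$z\bar\theta_{k+2}+\bar\theta_k+\bar x^2\bar\theta_{k-2}=0\quad(k=1,3,\dots,n-2),$$
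$$h\bar\theta_n=\bar\theta_1\bar\theta_{n-2}\pm\bar x+z\bar x^3(\cdots).$$
For $h=z=0$ these cut out the $\bar\theta_n$-axis. Along that axis their Jacobian with respect to $\bar\theta_1,\dots,\bar\theta_{n-2},\bar x$ is invertible. So Lemma 5.2 applies. ∎

Every $X$ in this example has a $cD_4$ point. Hence the type of the general hyperplane section through $P$ does not bound the index, even for smooth curves. These 3-folds contain the plane $x=y=0$ and are not $\mathbb Q$-factorial; we do not assume $\mathbb Q$-factoriality anywhere.

**Example 5.5 ($E_6$).** Let
$$X=(x^2+xz^2+y^3+yzh+h^4=0),\qquad\Gamma=(x=y=h=0).$$
Then $W$ is terminal and has a point of index 5.

*Proof.* The singularity of $X$ is isolated, and $x\in I^{(2)}$. Put $\theta_3=xz+yh$ and $\theta_5=h\theta_3-xy^2$. Then
$$z\theta_3=-x^2-y^3-h^4,\qquad z\theta_5=-y^2\theta_3-hx^2-h^5.$$
So $\theta_k\in I^{(k)}$.

Let $\Gamma_0=(x+z^2=y=0)\subset S$. Then $\theta_5|_S=-xy^2$ cuts out $5\Gamma+2\Gamma_0$, and $xy$ cuts out $4\Gamma+\Gamma_0$.

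To compute $J_4$ we may drop the term $h^4$. The equation is then homogeneous for the weights $(6,4,3,5)$. The homogeneous lifts of $xy$ are $xy+\lambda h^2$, and none of them lies in $I^{(4)}$. So $xy\notin J_4$, and Lemma 5.3 gives a point of index 5.

Put $\bar x=x/h^2$, $\bar y=y/h$ and $\bar\theta_k=\theta_k/h^k$. Then
$$h\bar\theta_3=\bar xz+\bar y,\qquad h\bar\theta_5=\bar\theta_3-\bar x\bar y^2,\qquad z\bar\theta_5+\bar y^2\bar\theta_3+\bar x^2+1=0.$$
For $h=z=0$ these equations define two lines. Along them the Jacobian with respect to $\bar y,\bar\theta_3,\bar x$ is invertible. So Lemma 5.2 applies. ∎

This proves Theorem 5.1.

## 6. The $D_{2n}$ and $E_7$ cases with $\Gamma$ singular

By Theorem 5.1, the two remaining entries of the table can be attained only by singular curves. We make no assertion about terminality of $W$ in this section.

The following lemma determines the index in [Tz03, Theorem 5.1(1)], and allows any reduced $\Gamma$. For smooth curves compare [Tz05a].

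**Lemma 6.1.** *Let $S$ be cut out by a general linear combination of generators of $I$. Suppose that $S$ is $A_n$, and that $\Gamma$ has the class of a smooth curve meeting an end of the chain. Then $T'=S$, and $\operatorname{gen}=\operatorname{ind}=n+1$.*

*Proof.* Since $S$ is general, every exceptional curve of $S_W$ lies in the base locus of $R_1$. It is therefore a fixed curve of $|L|$.

Let $B$ be a smooth curve meeting the other end of the chain. Then $\Gamma+B$ is principal, and its equation lies in $J_1$. The coefficients of $B^\sharp$ are less than 1. By (A) and (B), $Z=B^\sharp$ along every surviving curve. So this section of $L$ vanishes along no exceptional curve.

Hence $T'=S$, and the index is the order $n+1$ of the class of $\Gamma$. ∎

**Example 6.2 ($D_n$ with $n=2m+2\ge4$).** In $\mathbb C^4$ with coordinates $x,y,u,z$, let $X=(x^2=yu)$ and $\Gamma=\Gamma_1\cup\Gamma_2$, where
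$$\Gamma_1=(x=y=u-z^{m+1}=0),\qquad\Gamma_2=(x=u=y-z^m=0).$$
Then $\Gamma$ lies on a $D_n$ section, and $\operatorname{ind}=n$.

*Proof.* Put $h=u+zy-z^{m+1}$ and $q=y(y-z^m)$. Then $I=(x,h,q)$. The section $h=0$ is $x^2+y^2z-yz^{m+1}=0$, which is $D_n$.

The general section is $yu=(\lambda h+\mu q)^2$. Give $y,u,z$ the weights $m+1,\ m+1,\ 1$. The initial form is $yu-\lambda^2(u-z^{m+1})^2$. By the Morse lemma with parameter $z$, the section has an equation
$$y'u'=z^n,\qquad\text{with }(y',u',z^{m+1})=(y,u,z^{m+1}).$$
So it is $A_{n-1}$.

The minimum of the orders of $y'$ and $u'$ is $m+1$ on $\Gamma_1$ and $m$ on $\Gamma_2$. Thus $\Gamma_1$ meets the middle curve of the chain, and $\Gamma_2$ meets a neighbouring curve. The class of $\Gamma$ is $2(m+1)\pm1\equiv\pm1$ modulo $n$, and Lemma 6.1 applies. ∎

By Lemma 3.2 we may replace this $X$ by a terminal 3-fold, keeping the $D_n$ section.

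**Example 6.3 ($E_7$).** Put $q=y^2+z^3$, $\eta=y^2-xz$ and $\eta'=xy+qz$. Let
$$X=(x^2+yq+hz=0),\qquad I=(h,\eta,\eta').$$
Then $X$ is terminal, $S$ is $E_7$, and $\operatorname{ind}=5$.

*Proof.* The singularity of $X$ is an isolated $cA_1$ point. We are in the situation of Proposition 4.2 with $(g_1,g_2)=(z,y)$. For $z\ne0$ the curve $\Gamma$ is given by $x=y^2/z$ and $y^3+y^2z^2+z^5=0$. So it is a reduced branch on which $z,y,x$ have orders $3,5,7$.

Let $\Gamma_0=(x=y=0)\subset S$. On $S$, the function $\eta$ cuts out $\Gamma+\Gamma_0$, and $\kappa=\eta^2/y$ cuts out $2\Gamma$. On $X$ define
$$\theta_2=\frac{h\eta'+z\eta^2}{y},\qquad\theta_3=\frac{\eta'\theta_2+h\eta^2}{z},\qquad\theta_5=\frac{\eta^3\theta_2-h\eta\theta_3+h\theta_2^2}{z}.$$
The equation of $X$ gives
$$\theta_2=hx+hyz+y^3z-2xyz^2-qz^3.$$
It then gives $\eta'\theta_2+h\eta^2\equiv z(xy^4-h^2y)$ modulo $z^2$. Finally, the numerator of $\theta_5$ is congruent to $h^3(x^2+y^3)\equiv0$ modulo $z$. So all three functions are regular, and $\theta_k\in I^{(k)}$.

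On $S$ we have $\theta_2=z\kappa$ and $\theta_5=\eta^3\kappa$. The latter cuts out $5\Gamma+3\Gamma_0$. By Lemma 5.3 it remains to show that $\eta^2\kappa\notin J_4$.

Suppose that $\theta_4\in I^{(4)}$ restricts to $\eta^2\kappa$. Then $\eta^2\theta_2-z\theta_4=hg$ with $g\in I^{(3)}$. Identify $\mathcal O_X/(z)$ with the local ring of $\mathbb C[\tau^2,\tau^3,h]$, by $x=\tau^3$ and $y=-\tau^2$. In this ring
$$\eta=\tau^4,\quad\eta'=-\tau^5,\quad\theta_2=h\tau^3,\quad\theta_3=h^2\tau^2+\tau^{11},\quad g=\tau^{11}.$$

The image of $I^3+\theta_2I$ is spanned by the monomials $\tau^{\ge12}$, $h\tau^{\ge7}$, $h^2\tau^{\ge3}$ and the multiples of $h^3$. It has colength $11+6+2=19$. The element $\theta_3$ lies in the socle of the quotient. Adding it gives an ideal of colength 18 that does not contain $\tau^{11}$.

On the other hand, $\mathcal O_X/I^{(3)}$ is Cohen–Macaulay of generic length 6, and $z$ has order 3 on $\Gamma$. So the image of $I^{(3)}$ also has colength 18. The two ideals therefore coincide, which contradicts $g\in I^{(3)}$. ∎

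Since $\operatorname{ind}\le\operatorname{gen}$, Examples 5.4, 5.5, 6.2 and 6.3 attain both bounds. This completes the proof of Theorem 1.2.
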